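\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pa}{\mathfrak a}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

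\begin{document}

\title[Finiteness of polar configurations]{A short proof of the finiteness of polar configurations on complex surface germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belotto da Silva, Fantini, N\'emethi, and Pichon showed that the link of a normal surface singularity determines, up to finitely many choices, the combinatorics of its generic hyperplane sections and polar curves.
We give a short proof of their theorem.
The Leibniz rule shows that the Jacobian ideal of a resolution contains an invertible ideal prescribed by the dual graph.
This bounds an intersection number which increases whenever a basepoint is blown up.
The argument treats both families of curves at once and gives closed formulas for the bounds.
\end{abstract}

\maketitle

\section{Introduction}

Two modifications are naturally attached to a normal complex surface singularity $(X,0)$: the blowup of its maximal ideal and its Nash transform.
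Each of them, alternated with normalization, eventually resolves the singularity, by theorems of Zariski \cite{Zar39} and Spivakovsky \cite{Spi90} respectively.
The first removes the basepoints of the family of hyperplane sections, and the second those of the family of polar curves.
Both families depend on the analytic structure of $(X,0)$, but Belotto da Silva, Fantini, N\'emethi, and Pichon \cite{BFNP22} discovered that the topology of $(X,0)$ leaves only finitely many possibilities for their positions.
The purpose of this paper is to give a simpler proof of this fact.

Let us set up the notation needed for the statement.
A resolution $\pi\colon X_\pi\to X$ is \emph{good} if $E=\pi^{-1}(0)$ is a simple normal crossing divisor.
The components $E_v$ of $E$ are indexed by the set $V(\Gamma_\pi)$ of vertices of the dual graph $\Gamma_\pi$, and each vertex carries the genus $g(v)$ and the self-intersection $e(v)$ of $E_v$.
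Embed $(X,0)$ in $(\C^d,0)$.
Let $H$ be a generic hyperplane section, and let $\Pi$ be the polar curve of a generic linear projection $\ell\colon(X,0)\to(\C^2,0)$, that is, the closure of the critical locus of $\ell$ on $X\smallsetminus\{0\}$.
Writing $H^*$ and $\Pi^*$ for their strict transforms, we set
\[
l_v=H^*\cdot E_v,\qquad p_v=\Pi^*\cdot E_v.
\]
The vectors $L_\pi=(l_v)_v$ and $P_\pi=(p_v)_v$ are the \emph{$\mathcal L$-vector} and the \emph{$\mathcal P$-vector} of $\pi$.
The following is \cite[Theorem~A]{BFNP22}.

\begin{maintheorem}\label{thm:main}
Fix a real $3$-manifold $M$.
As $(X,0)$ ranges over the normal surface singularities with link homeomorphic to $M$, the triplet $(\Gamma_\pi,L_\pi,P_\pi)$ takes only finitely many values, where $\pi$ denotes the minimal good resolution of $(X,0)$ factoring through both the blowup of the maximal ideal and the Nash transform.
\end{maintheorem}

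We deduce it from an effective statement about an arbitrary good resolution $\pi$.
Let $K$ be a canonical divisor of $X_\pi$, so that $K\cdot E_v=2g(v)-2-e(v)$.
Choose an integral divisor $A$ supported on $E$ such that
\begin{equation}\label{eq:A}
-A\cdot E_v\;\geq\;K\cdot E_v+3\qquad\text{for all }v\in V(\Gamma_\pi),
\end{equation}
and set
\[
N=A\cdot(K-3A).
\]
Such a divisor always exists, and both $A$ and $N$ can be computed from $\Gamma_\pi$ alone.
On any good resolution, we denote by $m_v\geq1$ the order of vanishing of the maximal ideal along $E_v$.

\begin{maintheorem}\label{thm:effective}
Let $\pi$, $A$, and $N$ be as above.
\begin{enumerate}
\item On every good resolution $\pi'$ dominating $\pi$, including $\pi$ itself, we have
\[
\sum_{v\in V(\Gamma_{\pi'})}m_v(l_v+p_v)\leq N.
\]
\item Among the good resolutions which dominate $\pi$ and factor through the blowup of the maximal ideal and the Nash transform, the minimal one is obtained from $\pi$ by at most $3N$ point blowups.
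\end{enumerate}
\end{maintheorem}

The first part also recovers Corollary~B and Proposition~C of \cite{BFNP22}, as well as the bound on the polar multiplicity obtained there.

\begin{maincorollary}\label{cor:main}
Only finitely many pairs $(L_\pi,P_\pi)$ arise from the good resolutions $\pi$ with a given weighted dual graph.
Moreover, the multiplicities of $(X,0)$ and of its generic polar curve satisfy $m(X,0)+m(\Pi,0)\leq N$.
\end{maincorollary}

The proof of Theorem~\ref{thm:effective} has two steps.
Let $\fM$ be the maximal ideal of $(X,0)$ and let $\cJ$ be the Jacobian ideal of $\pi$.
A resolution dominating $\pi$ factors through the two modifications exactly when it makes the product $\cI=\fM\cJ$ locally principal.
We first show that $\cI$ contains $\cO_{X_\pi}(-3A)$.
We then blow up the points where $\cI$ is not principal, and follow the integer $D\cdot(K-D)$, where $D$ is the divisorial part of $\cI$ and $K$ is pulled back from $X_\pi$.
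This integer increases at each blowup, and by the first step it stays between $0$ and $3N$.

\bigskip
\begin{center}$\diamond$\end{center}
\bigskip

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one, which we quote with the numbering of its arXiv version.
It first bounds the multiplicity and the $\mathcal L$-vectors, by refining a construction of Caubel, N\'emethi, and Popescu-Pampu \cite{CNP06}.
It next bounds the polar multiplicity by the L\^e--Greuel--Teissier formula \cite{LT81}.
Finally, it compares the Mather discrepancies with auxiliary topological invariants along sequences of blowups, and concludes by a lexicographic induction on a quadruple of integers, distinguishing free and double points of the exceptional divisor.
We use none of these intermediate results, and we need no Milnor fibers, no equisingularity of polar curves, and no case distinction.

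We do owe two ideas to \cite{BFNP22}.
One is to bound $\cJ$ from below by means of forms $df_1\wedge df_2$ built from functions whose existence is guaranteed by the graph \cite[Theorem~5.1]{BFNP22}.
The other is the observation, made for the maximal ideal in the proof of \cite[Proposition~4.1]{BFNP22}, that blowing up a basepoint increases an intersection number.
This is a form of Noether's formula \cite[Theorem~3.3.1]{CA00}.
Our main point is that the same count works for the polar curves, provided that $2$-forms are regarded throughout as sections of the pullback of one fixed canonical bundle.
The remaining tool is Kodaira's classical method of separating jets by a vanishing theorem on a blowup; for numerical criteria of this kind on resolutions of surface singularities, see Laufer \cite{Lau83}.

\section{Preliminaries on exceptional divisors}\label{sec:prelim}

This section collects the classical facts on resolutions that we need, and checks the existence of the divisor $A$.

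\medskip

We regard a resolution as a germ along its exceptional divisor.
Thus $H^q(X_\pi,\cG)$ stands for the stalk at $0$ of $R^q\pi_*\cG$, and $H^0(X_\pi,\cO_{X_\pi})=\cO_{X,0}$ by normality.
We do not distinguish between a function on $X$ and its pullback.

We use the following standard facts, for which we refer to \cite[Chapters~II and~III]{BHPV04}.
The intersection matrix $(E_v\cdot E_w)$ is negative definite.
A singular germ has a minimal good resolution, which is dominated by all its good resolutions.
A proper bimeromorphic morphism between smooth surfaces is a composition of point blowups, and it factors through the blowup of any point above which it is not an isomorphism.

Since the intersection matrix is invertible over $\mathbb Q$, there is a rational divisor for which all the inequalities \eqref{eq:A} are equalities.
Their right-hand sides $2g(v)+1-e(v)$ are positive, so clearing denominators gives an integral solution $A$.
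Every solution satisfies
\begin{equation}\label{eq:Apos}
A\cdot E_v<0\ \text{ for all }v,\qquad\text{and}\qquad A>0.
\end{equation}
For the second assertion, write $A=A_+-A_-$ with $A_\pm$ effective and without common components.
Then $0\geq A\cdot A_-\geq-A_-^2$, which forces $A_-=0$.

Our only cohomological input is the following form of the Grauert--Riemenschneider vanishing theorem (see \cite{GR70,Lau72}).
We recall its usual proof, which is brief.

\begin{theorem}\label{thm:vanishing}
Let $\pi$ be a good resolution with canonical divisor $K$, and let $\cG$ be a line bundle on $X_\pi$ such that $\cG\cdot E_v\geq K\cdot E_v$ for all $v$.
Then $H^1(X_\pi,\cG)=0$.
\end{theorem}

\begin{proof}
By the theorem on formal functions \cite[Chapter~III]{BS76}, the completion of the finite $\cO_{X,0}$-module $H^1(X_\pi,\cG)$ is the inverse limit of the groups $H^1(\cG|_Z)$, where $Z$ runs over the effective divisors supported on $E$.
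We show by induction on $Z$ that these groups vanish.
If $Z>0$ then $Z^2<0$, so $Z$ has a component $E_v$ with $Z\cdot E_v<0$.
In the exact sequence
\[
0\longrightarrow\cG(E_v-Z)|_{E_v}\longrightarrow\cG|_Z\longrightarrow\cG|_{Z-E_v}\longrightarrow0,
\]
the first term is a line bundle on $E_v$ of degree greater than $K\cdot E_v+E_v^2=2g(v)-2$.
Its $H^1$ therefore vanishes, and that of the last term vanishes by induction.
\end{proof}

\section{Differential forms and the Jacobian ideal}\label{sec:jacobian}

In this section and the next one, we fix a good resolution $\pi$ of $(X,0)$ and a divisor $A$ satisfying \eqref{eq:A}.
Here we encode the two modifications in a single ideal sheaf on $X_\pi$, and we bound this ideal from below.

\medskip

Let $z_1,\dots,z_d$ be the coordinates of $\C^d$.
Given local coordinates $(x,y)$ on $X_\pi$ and two functions $\varphi,\psi$, write $d\varphi\wedge d\psi=\Jac(\varphi,\psi)\,dx\wedge dy$.
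The \emph{Jacobian ideal} of $\pi$ is the ideal sheaf $\cJ\subset\cO_{X_\pi}$ generated locally by the minors $\Jac(z_i,z_j)$.
By the chain rule, it does not depend on the coordinates $(x,y)$, and it contains $\Jac(\varphi,\psi)$ for all $\varphi,\psi\in\cO_{X,0}$.
We set
\[
\cI=\fM\cJ\subset\cO_{X_\pi}.
\]
Note that $\cI$ is the unit ideal away from $E$.
The next lemma is well known (compare \cite[Theorem~2.5]{BBGM17}).

\begin{lemma}\label{lem:factor}
A good resolution $\pi'=\pi\circ\sigma$ factors through both the blowup of $\fM$ and the Nash transform if and only if $\cI\cO_{X_{\pi'}}$ is locally principal.
\end{lemma}

\begin{proof}
The two modifications are the closures of the graphs of two maps defined on $X\smallsetminus\{0\}$: the map $[z_1:\dots:z_d]$, and the Gauss map, whose Pl\"ucker coordinates on a chart of $X_\pi$ are the minors $\Jac(z_i,z_j)$.
So $\pi'$ factors through them if and only if these two maps extend holomorphically to $X_{\pi'}$.
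A map $[u_0:\dots:u_s]$ extends at a point if and only if some $u_k$ divides all the $u_i$ there, that is, if and only if the ideal $(u_0,\dots,u_s)$ is principal there.
Finally, in a local domain, a product of two nonzero ideals is principal if and only if both factors are, since a factor of an invertible ideal is invertible.
\end{proof}

\begin{proposition}\label{prop:ideal}
We have $\cO_{X_\pi}(-A)\subset\fM\cO_{X_\pi}$ and $\cO_{X_\pi}(-2A)\subset\cJ$.
In particular, $\cO_{X_\pi}(-3A)\subset\cI$.
\end{proposition}

\begin{proof}
Fix a point $\pa\in E$, with ideal sheaf $\fm_\pa$.
Let $\tau$ be the blowup of $\pa$, let $F$ be its exceptional curve, and set $\cG=\cO(-\tau^*A-2F)$.
The difference between $\cG$ and the canonical class $\tau^*K+F$ is
\[
\tau^*(-A-K)-3F.
\]
This class has degree $3$ on $F$.
By \eqref{eq:A} it has nonnegative degree on the strict transform of each $E_v$, because $E_v$ is smooth and so its strict transform has intersection number at most $1$ with $F$.
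Hence $H^1(\cG)=0$ by Theorem~\ref{thm:vanishing}.
Now $\tau_*\cG=\fm_\pa^2\,\cO_{X_\pi}(-A)$, and $H^1(\tau_*\cG)$ injects into $H^1(\cG)$ by the Leray spectral sequence.
It follows that the restriction map
\[
H^0\big(X_\pi,\cO_{X_\pi}(-A)\big)\longrightarrow\cO_{X_\pi}(-A)\big/\fm_\pa^2\,\cO_{X_\pi}(-A)
\]
is surjective.
Its source is contained in $\fM$, since $A>0$.

Let $t$ be a local equation of $A$ at $\pa$, let $(x_0,y_0)$ be coordinates centered at $\pa$, and lift the classes of $t$, $tx_0$, $ty_0$ to functions $f,f_1,f_2\in\fM$.
Then $f$ is a local equation of $A$ at $\pa$, which proves the first inclusion at $\pa$.
Moreover, $x=f_1/f$ and $y=f_2/f$ agree with $x_0$ and $y_0$ modulo $\fm_\pa^2$, so they are local coordinates at $\pa$.
The Leibniz rule gives $f\,dx=df_1-x\,df$ and $f\,dy=df_2-y\,df$, and therefore
\[
f^2\,dx\wedge dy=df_1\wedge df_2-y\,df_1\wedge df-x\,df\wedge df_2.
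\]
Thus $f^2\in\cJ_\pa$, which proves the second inclusion at $\pa$.
\end{proof}

\section{Bounding the number of blowups}\label{sec:blowups}

We now prove Theorem~\ref{thm:effective}, by computing intersection numbers on the resolutions that dominate $\pi$.

\medskip

Given a good resolution $\pi'=\pi\circ\sigma$, denote by $\ord_v$ the order of vanishing along the component $E_v$ of its exceptional divisor, and set
\[
D_\sigma=\sum_{v\in V(\Gamma_{\pi'})}\ord_v(\cI)\,E_v,
\qquad
C_\sigma=\sigma^*K-D_\sigma.
\]
We stress that $\cI$ and $K$ always refer to the fixed surface $X_\pi$.
By Proposition~\ref{prop:ideal},
\begin{equation}\label{eq:bounds}
\sum_v m_vE_v\leq\sigma^*A
\qquad\text{and}\qquad
0\leq D_\sigma\leq3\sigma^*A.
\end{equation}

\begin{lemma}\label{lem:curve}
We have $C_\sigma\cdot E_v\geq l_v+p_v\geq0$ for every vertex $v$ of $\Gamma_{\pi'}$, and $\sigma^*A\cdot C_\sigma\leq N$.
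\end{lemma}

\begin{proof}
Let $h,\ell_1,\ell_2$ be generic linear forms on $\C^d$.
The $2$-form $h\,d\ell_1\wedge d\ell_2$ is a section of $\cO_{X_\pi}(K)$.
Pull it back to a section $s$ of the line bundle $\sigma^*\cO_{X_\pi}(K)$, so that $s$ is given locally by the function $\big(h\Jac(\ell_1,\ell_2)\big)\circ\sigma$.
For each $v$, the conditions $\ord_v(h)=\ord_v(\fM)$ and $\ord_v\Jac(\ell_1,\ell_2)=\ord_v(\cJ)$ are Zariski open, and each is satisfied by a suitable choice of coordinate functions.
Hence they hold generically, and the exceptional part of the divisor of $s$ is $D_\sigma$.
The rest of this divisor is linearly equivalent to $C_\sigma$.
It is the sum of the strict transforms of the divisors of $h$ and of $d\ell_1\wedge d\ell_2$ on $X\smallsetminus\{0\}$, so it contains $H^*+\Pi^*$ and has no exceptional component.
This proves the first assertion.

By \eqref{eq:Apos} and the projection formula, $\sigma^*A\cdot E_v\leq0$ for all $v$.
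Since $3\sigma^*A-D_\sigma$ is effective, we obtain
\[
\sigma^*A\cdot C_\sigma=A\cdot(K-3A)+\sigma^*A\cdot(3\sigma^*A-D_\sigma)\leq N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Lemma~\ref{lem:curve} and the inequalities \eqref{eq:bounds} give
\[
\sum_v m_v(l_v+p_v)\leq\sigma^*A\cdot C_\sigma\leq N,
\]
which is part~(i).
They also give
\begin{equation}\label{eq:delta}
0\leq D_\sigma\cdot C_\sigma\leq3\sigma^*A\cdot C_\sigma\leq3N.
\end{equation}

Suppose that $\cI\cO_{X_{\pi'}}$ is not principal at a point $\pa$.
Write $\cI\cO_{X_{\pi'}}=\cO(-D_\sigma)\,\cR$.
Then the ideal $\cR$ vanishes at $\pa$ to some order $r\geq1$.
If $\tau$ is the blowup of $\pa$, with exceptional curve $F$, we have
\[
D_{\sigma\circ\tau}=\tau^*D_\sigma+rF,
\qquad
C_{\sigma\circ\tau}=\tau^*C_\sigma-rF,
\]
and so
\begin{equation}\label{eq:increase}
D_{\sigma\circ\tau}\cdot C_{\sigma\circ\tau}=D_\sigma\cdot C_\sigma+r^2.
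\end{equation}
Now start from $X_\pi$ and keep blowing up, one at a time, points where the pullback of $\cI$ is not principal.
By \eqref{eq:delta} and \eqref{eq:increase}, this process stops after at most $3N$ steps.
By Lemma~\ref{lem:factor}, the resulting good resolution factors through both modifications.

It remains to see that it is minimal.
Let $\pi''$ be a good resolution which dominates $\pi$ and factors through both modifications, so that $\cI\cO_{X_{\pi''}}$ is locally principal.
If $X_{\pi''}$ dominates one stage of the process, it cannot map isomorphically onto a neighborhood of the next center, where the ideal is not principal.
Hence it dominates the next stage as well, and by induction it dominates the last one.
This proves part~(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

To conclude, we pass from the link to the dual graph by means of Neumann's theorem \cite[Theorem~2]{Neu81}: the oriented homeomorphism type of the link of a normal surface singularity determines the weighted dual graph of its minimal good resolution.

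\begin{proof}[Proof of Theorem~\ref{thm:main}]
Smooth germs contribute a single triplet, so we may assume that $(X,0)$ is singular.
A link is connected and hence has two orientations.
By Neumann's theorem, $M$ thus leaves at most two possibilities for the graph $\Gamma_0$ of the minimal good resolution $\pi_0$ of $(X,0)$.
Fix one of them, choose a solution $A$ of \eqref{eq:A} on $\Gamma_0$, and let $N$ be the corresponding integer.

Every good resolution dominates $\pi_0$.
Therefore, by Theorem~\ref{thm:effective}(ii), the resolution $\pi$ of the statement is obtained from $\pi_0$ by at most $3N$ point blowups.
The effect of a blowup on the weighted dual graph is determined by the choice of a vertex or of an edge, so there are finitely many possibilities for $\Gamma_\pi$.
By Theorem~\ref{thm:effective}(i), all the entries of $L_\pi$ and $P_\pi$ lie in $\{0,\dots,N\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
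The first assertion is Theorem~\ref{thm:effective}(i) with $\pi'=\pi$.
For the second, take $\pi'$ factoring through the blowup of $\fM$.
The multiplicity of a curve germ $\gamma\subset X$ is then $\sum_v m_v\,(\gamma^*\cdot E_v)$.
Since $m(X,0)=m(H,0)$, we get $m(X,0)+m(\Pi,0)=\sum_v m_v(l_v+p_v)\leq N$.
\end{proof}

We end by following the count on a small example, which also shows that the bounds are not meant to be sharp.

\begin{example}
Let $(X,0)$ be defined by $z_1z_2=z_3^3$, and let $\pi$ be its minimal resolution.
Then $E=E_1+E_2$ consists of two rational curves of self-intersection $-2$, and $K=0$.
We may take $A=3E$, which gives $N=54$.
Near the point $\pa=E_1\cap E_2$ we have $(z_1,z_2,z_3)=(x^2y,xy^2,xy)$, so that $\fM\cO_{X_\pi,\pa}=(xy)$ and $\cJ_\pa=xy\,(x,y)$.
The ideal $\cI$ is principal at all other points.
Thus $D_{\mathrm{id}}=2E$ and $D_{\mathrm{id}}\cdot C_{\mathrm{id}}=8$.
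The blowup $\sigma$ of $\pa$, with exceptional curve $F$, makes $\cI$ locally principal, and $D_\sigma=2E_1+5F+2E_2$.
We find $D_\sigma\cdot C_\sigma=9$, as predicted by \eqref{eq:increase}.
On the chain $(E_1,F,E_2)$, the two vectors are $L=(1,0,1)$ and $P=(0,1,0)$.
\end{example}

\end{document}
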